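\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Hypercyclic but no frequently hypercyclic subspaces]{Weighted shifts with hypercyclic but no frequently hypercyclic subspaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Menet proved that a frequently hypercyclic weighted shift on $l^p$ can have a hypercyclic subspace without having a frequently hypercyclic subspace. We give a short proof, using the weights $2^{\sqrt{k}-\sqrt{k-1}}$. It relies only on the Banach--Steinhaus theorem and the Frequent Hypercyclicity Criterion.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a bounded linear operator on a separable infinite-dimensional Banach space $X$, real or complex. A vector $x\in X$ is \emph{hypercyclic} if its orbit $\{T^nx:n\ge 0\}$ is dense, and \emph{frequently hypercyclic} if
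\[
\liminf_{N\to\infty}\frac{\#\{0\le n\le N:T^nx\in U\}}{N+1}>0
\]
whenever $U\subset X$ is open and non-empty. The same adjectives are applied to $T$ when such a vector exists. A \emph{(frequently) hypercyclic subspace} is a closed infinite-dimensional subspace whose non-zero vectors are all (frequently) hypercyclic.

The one result from linear dynamics that we shall use is the following standard test, due to Bayart and Grivaux~\cite{BG} and, in this form, to Bonilla and Grosse-Erdmann~\cite{BGE1}; see also \cite[Theorem~9.9]{GP}.

\begin{theorem}[Frequent Hypercyclicity Criterion]\label{fhcc}
Assume that a dense set $X_0\subset X$ admits a map $S:X_0\to X_0$ such that, for each $x\in X_0$, we have $TSx=x$ and both series $\sum_{n\ge1}T^nx$ and $\sum_{n\ge1}S^nx$ converge unconditionally. Then $T$ has a frequently hypercyclic vector.
\end{theorem}

Bonilla and Grosse-Erdmann \cite[Problem~1]{BGE2} asked whether a frequently hypercyclic operator with a hypercyclic subspace can fail to have a frequently hypercyclic subspace. Menet \cite[Theorem~2.5]{M} showed that this happens for a weighted shift on $l^p$, $1\le p<\infty$. B\`es and Menet~\cite{BM} later showed that such a shift even has an upper frequently hypercyclic subspace. Bayart, Ernst and Menet~\cite{BEM} found further examples among differential operators on the space of entire functions (we rely on the survey~\cite{Gil} for this last work).

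Menet's proof begins with a general non-existence criterion, obtained by building a vector recursively with the help of a lemma from the theory of basic sequences. From it he derives a second criterion, for shifts, which he checks for a weight made of blocks of $1$'s and $2$'s. The hypercyclic subspace comes from the characterization of shifts with hypercyclic subspaces in \cite{GLM,M0}. We give a proof of his theorem that needs neither these criteria nor this characterization.

In Section~\ref{nonexist}, we define a shift whose frequently hypercyclic vectors all satisfy $x_k=O(k^{-2})$. By the Banach--Steinhaus theorem, a closed subspace of such sequences has finite dimension.

In Section~\ref{exist}, we cut one hypercyclic vector of this shift into disjointly supported pieces and show that their closed span is a hypercyclic subspace. Menet's theorem follows (Theorem~\ref{main}).

\section{Non-existence of frequently hypercyclic subspaces}\label{nonexist}

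Fix $1\le p<\infty$ and write $(e_k)_{k\ge0}$ for the unit vectors of $l^p$. To a bounded sequence $w=(w_k)_{k\ge1}$ of non-zero scalars corresponds the weighted shift $B_w$ on $l^p$, with $B_we_0=0$ and $B_we_k=w_ke_{k-1}$ for $k\ge1$. From now on, $B$ is the shift with weights
\[
w_k=2^{\sqrt{k}-\sqrt{k-1}}\in[1,2].
\]
The operator $B^n$ deletes the coordinates of index less than $n$, and sends $e_k$ to $2^{\sqrt k-\sqrt{k-n}}e_{k-n}$ if $k\ge n$. Since $\sqrt k-\sqrt{k-n}=n/(\sqrt k+\sqrt{k-n})$, we have, for $x\in l^p$ and $1\le n\le k$,
\begin{equation}\label{est}
2^{n/(2\sqrt k)}\,|x_k|\le |(B^nx)_{k-n}|\le 2^{n/\sqrt k}\,|x_k|.
\end{equation}
This section uses the lower bound, and the next one uses the upper bound.

We keep one idea from the proof of \cite[Theorem~2.4]{M}: a single large coordinate $x_k$ holds the orbit away from $0$ at most times $n\le k$. Here we use it to bound the coordinates of every frequently hypercyclic vector.

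\begin{lemma}\label{decay}
If $x$ is frequently hypercyclic for $B$, then $\sup_k k^2|x_k|<\infty$.
\end{lemma}

\begin{proof}
Let $A=\{n\ge0:\|B^nx\|<1\}$. There is $\delta>0$ such that $\#(A\cap[0,k])>\delta k+1$ for all large $k$. For each such $k$, some $n\in A$ satisfies $\delta k<n\le k$, and \eqref{est} gives
\[
|x_k|\le 2^{-n/(2\sqrt k)}\|B^nx\|\le 2^{-\delta\sqrt k/2}.
\]
Hence $k^2|x_k|\to0$.
\end{proof}

The next argument is an instance of the classical fact that the range of a compact operator contains no closed infinite-dimensional subspace.

\begin{theorem}\label{nofhc}
The shift $B$ has no frequently hypercyclic subspace.
\end{theorem}

\begin{proof}
Let $M$ be a closed subspace whose non-zero vectors are frequently hypercyclic. By Lemma~\ref{decay}, the continuous functionals $x\mapsto k^2x_k$ are pointwise bounded on the Banach space $M$. The Banach--Steinhaus theorem gives $C>0$ such that
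\[
|x_k|\le Ck^{-2}\|x\|\qquad(x\in M,\ k\ge1).
\]
Choose $N\ge1$ with $C\sum_{k\ge N}k^{-2}\le\frac12$. If $x\in M$ and $x_0=\dots=x_{N-1}=0$, then
\[
\|x\|\le\sum_{k\ge N}|x_k|\le\tfrac12\|x\|,
\]
so $x=0$. Thus $x\mapsto(x_0,\dots,x_{N-1})$ is injective on $M$, and $\dim M\le N$.
\end{proof}

\section{Existence of hypercyclic subspaces}\label{exist}

We first need one vector with a dense orbit.

\begin{lemma}\label{fhc}
The shift $B$ is frequently hypercyclic.
\end{lemma}

\begin{proof}
Let $X_0$ be the space of finitely supported sequences, and define a linear map $S$ on $X_0$ by $Se_k=e_{k+1}/w_{k+1}$. Then $BSe_k=e_k$, $B^ne_k=0$ for $n>k$, and
\[
\sum_{n\ge1}\|S^ne_k\|=\sum_{n\ge1}2^{\sqrt k-\sqrt{k+n}}<\infty.
\]
By linearity, Theorem~\ref{fhcc} applies.
\end{proof}

The next theorem is a special case of the characterization in \cite{GLM,M0}, and we prove it directly. As in those papers, we use that suitable iterates are uniformly bounded on the tails of a vector. Disjointly supported generators are also used in~\cite{ABFA}, and Barbosa~\cite{Bar} also starts from a single hypercyclic vector $u$, choosing a basic sequence in the span of its orbit. For $B$, it is enough to restrict $u$ to suitable sets of coordinates.

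\begin{theorem}\label{hcsub}
The shift $B$ has a hypercyclic subspace.
\end{theorem}

\begin{proof}
By Lemma~\ref{fhc}, $B$ has a hypercyclic vector $u$. Partition the positive integers into infinite sets $I_1,I_2,\dots$, and choose vectors $y_s\in l^p$, $s\ge1$, so that $(y_s)_{s\in I_i}$ is dense for every $i$. A dense sequence in $l^p$ remains dense when finitely many terms are removed, so we can choose positive integers $n_s$ with
\[
n_{s+1}>n_s^2\qquad\text{and}\qquad\|B^{n_s}u-y_s\|<1/s.
\]
The sets $E_i=\bigcup_{s\in I_i}\{k:n_s\le k<n_{s+1}\}$ are pairwise disjoint.

Suppose that $x\in l^p$ agrees on $E_i$ with $au$, for some scalar $a$, and put $z=x-au$. For $s\in I_i$, we have $z_k=0$ when $n_s\le k<n_{s+1}$, while $n_s/\sqrt k\le1$ when $k\ge n_{s+1}$. The upper bound in \eqref{est} therefore gives
\begin{equation}\label{follow}
\|B^{n_s}x-ay_s\|\le\frac{|a|}{s}+\|B^{n_s}z\|
\le\frac{|a|}{s}+2\Big(\sum_{k\ge n_{s+1}}|z_k|^p\Big)^{1/p}
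\xrightarrow[s\to\infty]{s\in I_i}0.
\end{equation}
If $a\ne0$, then every tail of $(ay_s)_{s\in I_i}$ is dense, and so $x$ is hypercyclic.

Let $u^{(i)}$ be equal to $u$ on $E_i$ and to $0$ elsewhere, and let $M$ be the closed span of the vectors $u^{(i)}$, $i\ge1$. None of them is zero: otherwise \eqref{follow}, with $x=0$ and $a=1$, would make the dense sequence $(y_s)_{s\in I_i}$ tend to $0$. As their supports are disjoint, $M$ is infinite-dimensional.

Finally, every $x\in M$ vanishes outside $\bigcup_iE_i$ and agrees on each $E_i$ with a multiple $a_iu$ of $u$, because these conditions define a closed subspace containing all the $u^{(i)}$. If $x\ne0$, then some $a_i$ is non-zero, and $x$ is hypercyclic.
\end{proof}

Lemma~\ref{fhc} and Theorems~\ref{hcsub} and~\ref{nofhc} together prove Menet's theorem, with one weight for all values of $p$.

\begin{theorem}\label{main}
Let $1\le p<\infty$. On real or complex $l^p$, the weighted shift with weights $w_k=2^{\sqrt k-\sqrt{k-1}}$ is frequently hypercyclic and has a hypercyclic subspace, but has no frequently hypercyclic subspace.
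\end{theorem}

\begin{remark}
The argument of Section~\ref{nonexist} is not tied to our weight. It also proves Menet's criterion for shifts \cite[Theorem~2.4]{M}, and hence applies to his example. That criterion says that $B_w$ has no frequently hypercyclic subspace if there are numbers $C_k>0$ with $\sum_kC_k^{-p}<\infty$ such that the sets
\[
D_k=\{0\le n\le k:\|B_w^ne_k\|\ge C_k\}
\]
satisfy $\#D_k/(k+1)\to1$. To see this, let $x$ be frequently hypercyclic for $B_w$. For all large $k$, the set $D_k$ contains an $n$ with $\|B_w^nx\|<1$, so $C_k|x_k|<1$. If $M$ is a closed subspace whose non-zero vectors are frequently hypercyclic, the Banach--Steinhaus theorem gives $C>0$ with $C_k|x_k|\le C\|x\|$ for all $x\in M$ and $k\ge0$. As before, $\dim M\le N$ as soon as $C^p\sum_{k\ge N}C_k^{-p}<1$.
\end{remark}

\end{document}
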